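# Tangent fibrations are presheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that tangent fibrations over a tangent category, or a tangent ∞-category, are presheaves of categories on one explicit 2-category, subject to one limit condition. For exact tangent structures on glued fibrations, we then determine what is lost on passing to the tangent categories of the fibres. Over smooth manifolds, exactly two tangent fibrations have the usual fibres of submersions. Finally, the reduced Grothendieck construction is adjoint to the fibre functor only when the base is trivial, which corrects a statement in the literature.

## 1. Introduction

### Previous results

A *tangent fibration* [CC, Definition 5.2] is a fibration $\Pi:E\to X$ of tangent categories such that $\Pi$ strictly preserves the tangent structure and $T$ preserves cartesian arrows.

- Cockett and Cruttwell [CC, Theorem 5.3] proved that the fibres are tangent categories, with tangent functor $z^*T$. This gives a functor $\mathcal I$ to *indexed tangent categories*, that is, pseudofunctors from $X^{op}$ to tangent categories and strong morphisms.

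- Lanfranchi [L1, Theorem 5.5] proved that tangent fibrations are equivalent to *tangent indexed categories*. These are indexed categories equipped with further functors and transformations satisfying the tangent axioms. The subsequent work [L2, L3] builds on this equivalence. To our knowledge it is the best classification available. The non-strict case is proposed for future work in [L1, Remark 3.31].

- Lanfranchi also defined the *reduced Grothendieck construction* $\mathcal F$, with $\mathcal I\mathcal F\cong\mathrm{id}$. It is an equivalence over a base with trivial tangent structure [L1, Corollary 3.27]; see also [PV, Theorem 3.40]. Theorem 3.25 of [L1] asserts that $\mathcal F$ and $\mathcal I$ are adjoint over every base.

### New results

Write $T^V$ for the action of a Weil algebra $V$ on $X$. Define a (weak) 2-category $J(X)$ as follows.

- Its objects are those of $X$.
- A 1-cell $B\to A$ is a pair $(V,\ f:B\to T^VA)$.
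- The composite of $(U,g)$ followed by $(V,f)$ is $(U\otimes V,\ T^Uf\circ g)$.
- A 2-cell $(V,f)\Rightarrow(V',f')$ is a morphism $V\to V'$ carrying $f$ to $f'$.

It contains $X$ as the 1-cells $(\mathbb N,f)$. Call a square in $J(X)(B,A)$ a *tangent square* if it lies over one of the squares of Weil algebras that a tangent structure must send to pullbacks.

**Theorem A.** *Let $X$ be a tangent category or a tangent ∞-category. Tangent fibrations over $X$, not assumed strict, are equivalent to 2-functors*
$$F:J(X)^{op}\to\mathrm{Cat}\qquad(\text{respectively }\mathrm{Cat}_\infty)$$
*with the following property.*

> $(\star)$ *For all $A,B$ and $e\in F(A)$, the functor $F(-)e:J(X)(B,A)\to F(B)$ sends tangent squares to pullbacks.*

*The presheaf of $E$ has $F(A)=E_A$ and $F(V,f)=f^*T^V$. The correspondence is an equivalence of 2-categories, respectively $(\infty,2)$-categories. Strong morphisms correspond to natural transformations, and lax morphisms to lax transformations that are natural on $X$.*

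*More generally, lax morphisms over a lax morphism $H:X\to X'$ correspond to lax transformations $F\to F'\circ J(H)^{op}$ that are natural on $X$.*

This improves the classification in [L1, Theorem 5.5] in two ways. It holds for non-strict fibrations and for ∞-categories. Also, the indexed side is a single functor with a property, and carries no additional tangent structure. The indexed tangent functor of [L1] is recovered as $F(W,\mathrm{id}_{TA})$, where $W$ is the dual numbers.

Next we ask what $\mathcal I$ forgets. Let $X$ have a terminal object preserved by $T$. Let $Y$ be a clan, such as a finitely complete category or manifolds with submersions as display maps. Let $\Delta:X\to Y$ preserve the terminal object. The *glued fibration* $\mathrm{Gl}(\Delta)\to X$ has the display maps $y\to\Delta A$ as its objects over $A$. "Exact" means preserving the clan structure; precise definitions are in Section 4.

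**Theorem B.**

1. *Exact tangent fibration structures on $\mathrm{Gl}(\Delta)\to X$ are equivalent to pairs $(S,\alpha)$. Here $S$ is an exact tangent structure on $Y$, and the **anchor** $\alpha:\Delta T\to S\Delta$ makes $\Delta$ a lax tangent morphism.*
2. *The associated indexed tangent category $\mathcal V_S$ depends only on $S$. Exact tangent fibrations equipped with an identification of their indexed tangent category with $\mathcal V_S$ are classified by anchors. The reduced construction corresponds to the zero anchor.*
3. *If $X$ is small, every small tangent fibration over $X$ embeds in one of those in (1), by a fully faithful strong morphism.*

For manifolds no exactness hypothesis is needed.

**Theorem C.** *Up to equivalence, exactly two tangent fibrations over smooth manifolds have as their indexed tangent category the submersions with the vertical tangent structure. They are the usual one and the reduced one.*

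**Theorem D.** *For a tangent category $X$, the following are equivalent.*

1. *The projection $p:T\to\mathrm{id}_X$ is invertible.*
2. *$\mathcal I$ is an equivalence over $X$.*
3. *$\mathcal F$ is a left or a right adjoint of $\mathcal I$ over $X$, for one of the classes of lax, colax or strong morphisms.*

Thus [L1, Theorem 3.25] fails over every nontrivial base. Nevertheless, $\mathcal I$ has a different left adjoint for strong morphisms (Corollary 3.4).

Theorems B–D concern ordinary categories. Theorem A does not address colax morphisms.

**Sources of ideas.** The 2-category $J(X)$ is a form of the Para construction [Gav], and is closely related to Garner's enrichment [G]. The principle that fibrations over a diagram of categories are presheaves on its Grothendieck construction appears in [CM]; compare [AM]. Theorem B is modelled on Moens' classification of extensive fibrations; see [St].

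## 2. Conventions and cited results

### Tangent categories

Let $\mathcal W$ be the monoidal category of tensor products of the rigs
$$W_n=\mathbb N[x_1,\dots,x_n]/(x_ix_j)_{i\le j},\qquad W=W_1.$$
Its unit $\mathbb N$ is initial and terminal, giving maps $z:\mathbb N\to V$ and $p:V\to\mathbb N$. The *tangent squares* of $\mathcal W$ are the foundational pullbacks, including $W_{n+1}=W_n\times_{\mathbb N}W$, and the vertical lift square [L1, Definition 4.3].

By Leung [Le, Theorem 14.1], a tangent category is a category with an action $T^{U\otimes V}\cong T^UT^V$ such that each functor $V\mapsto T^VA$ sends tangent squares to pullbacks.

A *lax morphism* of actions is a functor $H$ with maps $\alpha^V:HT^V\to T^VH$, natural in $V$ and compatible with the monoidal structure. It is *strong* if these maps are invertible.

These notions agree with the usual tangent morphisms. For strong morphisms this is [G, §3]. For lax morphisms, apply Leung's theorem to the collage of $H$, whose extra arrows are the maps $HA\to B$: a lax tangent structure on $H$ is exactly an extension of the two tangent structures to the collage.

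Every object of $\mathcal W$ is built from $\mathbb N$ and $W$ by tensor products and tangent squares. In particular, $\alpha^W$ determines all the $\alpha^V$.

For tangent ∞-categories, replace $\mathcal W$ by the monoidal ∞-category $\mathrm{Weil}_\infty$ of [BBC] with its tangent pullbacks, again imposing the pullback condition pointwise. Sections 2 and 3 treat both cases together. In the ordinary case, "space" means set, "2-functor" means pseudofunctor, and "left fibration" means discrete opfibration.

### Tangent fibrations

An *equivariant fibration* is a strong morphism of actions $\Pi:E\to X$ that is a cartesian fibration and for which every $T^V$ preserves cartesian arrows. It is a *tangent fibration* if $E$ and $X$ are tangent. Morphisms are required to preserve cartesian arrows.

For ordinary tangent categories it is enough that $T=T^W$ preserve cartesian arrows. Indeed, the property passes to tensor products. It also passes to $W_{n+1}$, because the square of hom-sets expressing that $T^{W_{n+1}}\varphi$ is cartesian is the pullback of the corresponding squares for $W_n$, $W$ and $\mathbb N$.

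Moreover, $\Pi$ can be replaced by an equivalent Grothendieck fibration. Transporting $T^Ve$ along the isomorphism $\Pi T^Ve\cong T^V\Pi e$ then makes $\Pi$ strict. The same transport makes morphisms commute strictly with the projections. So our ordinary tangent fibrations form a 2-category equivalent to that of [L1].

### Straightening

Let $P:L\to K$ be a 2-functor. A 1-cell $d\to e$ of $L$ is *$P$-cartesian* if composition with it induces equivalences
$$L(c,d)\simeq L(c,e)\times_{K(Pc,Pe)}K(Pc,Pd)$$
for all $c$. Call $P$ a *1-fibration* if each $L(d,e)\to K(Pd,Pe)$ is a left fibration and each 1-cell $B\to Pe$ has a cartesian lift with target $e$.

By a *lax transformation* $H:F\to G$ of 2-functors $K^{op}\to\mathrm{Cat}_\infty$ we mean one with cells $H_BF(u)\to G(u)H_A$ for $u:B\to A$. We call it *natural on $u$* if this cell is invertible.

We use [AGH, Theorem A], in its contravariant and partially lax forms, restricted to ∞-categorical fibres. It extends straightening theorems of Nuiten and Abellán–Stern.

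> **(S)** Unstraightening $F\mapsto\int F$ is an equivalence, natural in $K$, from 2-functors $K^{op}\to\mathrm{Cat}_\infty$ and lax transformations to 1-fibrations over $K$ and all 2-functors over $K$. A transformation is natural on $u$ exactly when its 2-functor preserves cartesian lifts of $u$.

As usual, the hom-category of $\int F$ from $d\in F(B)$ to $e\in F(A)$ is the left fibration over $K(B,A)$ classified by
$$u\longmapsto F(B)(d,F(u)e).\tag{1}$$

## 3. Proof of Theorem A

Let $\mathbb B$ be the one-object 2-category with hom-category $\mathcal W$ and composition $V\circ U=U\otimes V$. An action is a 2-functor $\mathbb B^{op}\to\mathrm{Cat}_\infty$. The unstraightening of the action on $X$ is
$$Q:J(X)\to\mathbb B.$$
This defines $J(X)$ coherently in the ∞-categorical case. The $Q$-cartesian lift of $V$ with target $A$ is
$$\varepsilon_{V,A}=(V,\mathrm{id}):T^VA\to A,$$
and every 1-cell factors as $(V,f)=\varepsilon_{V,A}\circ f$.

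By (S), $J$ identifies lax morphisms of actions with 2-functors over $\mathbb B$. Strong morphisms correspond to those preserving cartesian 1-cells.

**Lemma 3.1.** *Let $\Pi:E\to X$ be a strong morphism of actions. A 1-cell $(V,\varphi)$ of $J(E)$ is $J\Pi$-cartesian if and only if $T^U\varphi$ is $\Pi$-cartesian for every $U$. Consequently, $J\Pi$ is a 1-fibration if and only if $\Pi$ is an equivariant fibration.*

*Proof.* Each functor $J(E)(c,d)\to J(X)(\Pi c,\Pi d)$ is a map between left fibrations over $\mathcal W$, so it is a left fibration. The pullback condition defining a cartesian 1-cell can therefore be tested on its fibres.

Let $\varphi:d\to T^Ve$. On the fibre over $(U,g)$, composition with $(V,\varphi)$ is
$$T^U\varphi\circ-\ :\ E(c,T^Ud)_g\longrightarrow E(c,T^UT^Ve)_{T^U\Pi\varphi\circ g},$$
where subscripts denote fibres over arrows of $X$. These maps are equivalences for all $c$ and $g$ exactly when $T^U\varphi$ is cartesian. This proves the first assertion.

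If $\Pi$ is an equivariant fibration, a $\Pi$-cartesian lift of $f:B\to T^V\Pi e\simeq\Pi T^Ve$ therefore gives a cartesian lift of $(V,f)$.

Conversely, suppose $J\Pi$ is a 1-fibration. Taking $V=\mathbb N$, every arrow $B\to\Pi e$ has a lift $\varphi$ with all $T^U\varphi$ cartesian. In particular $\varphi$ is cartesian. Every other cartesian lift is equivalent to $\varphi$, so each $T^U$ preserves all cartesian arrows. ∎

**Lemma 3.2.** *Every 1-fibration $P:L\to J(X)$ is equivalent to $J\Pi$ for an equivariant fibration $\Pi$.*

*Proof.* The composite $QP$ is a left fibration on hom-categories. Given $e\in L$ over $A$, a $P$-cartesian lift of $\varepsilon_{V,A}$ with target $e$ is $QP$-cartesian, by pasting pullbacks. So $QP$ is a 1-fibration.

By uniqueness of cartesian lifts, $P$ sends $QP$-cartesian 1-cells to $Q$-cartesian ones. Now (S) gives $P\simeq J\Pi$ for a strong morphism of actions $\Pi$, and Lemma 3.1 applies. ∎

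**Lemma 3.3.** *Let $X$ be tangent, let $\Pi:E\to X$ be an equivariant fibration, and let $F$ classify $J\Pi$. Then $E$ is tangent if and only if $F$ satisfies $(\star)$.*

*Proof.* Fix $d$ over $B$ and $e$ over $A$. By (1), the fibre of
$$E(d,T^Ve)\to X(B,T^VA)$$
over $f$ is $F(B)(d,F(V,f)e)$, naturally in $(V,f)$.

Let $V$ run through a tangent square with initial vertex $V_0$. The spaces $X(B,T^VA)$ form a pullback. A square of spaces over a pullback square is a pullback exactly when, for each point $f$ of the lower initial vertex, the square of fibres over $f$ and its images is a pullback.

The points $f\in X(B,T^{V_0}A)$ correspond to the lifts of our square to $J(X)(B,A)$. Letting $d$ and $e$ vary gives the claim. ∎

*Proof of Theorem A.* Since $J$ is fully faithful into 2-categories over $\mathbb B$, it is fully faithful from actions over $X$, with lax morphisms, to 2-categories over $J(X)$. By Lemmas 3.1 and 3.2, it identifies equivariant fibrations with 1-fibrations over $J(X)$. By (S), these are presheaves on $J(X)$. Lemma 3.3 selects the tangent fibrations.

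The fibre of $J\Pi$ over $A$ is $E_A$, and Lemma 3.1 gives $F(V,f)=f^*T^V$. Conversely, $E$ is the Grothendieck construction of $F|_X$, with
$$T^V(A,e)=\big(T^VA,\ F(\varepsilon_{V,A})e\big).\tag{2}$$
If $X$ is an ordinary category, then $E$ is ordinary exactly when all its fibres are. So the equivalence restricts to the ordinary case.

Let $(G,\beta):E\to E'$ be a lax morphism of actions over $X$. The 2-functor $JG$ sends $(\mathbb N,\varphi)$ to $(\mathbb N,G\varphi)$. Hence the associated transformation is natural on $X$ exactly when $G$ preserves cartesian arrows.

It sends $\varepsilon_{V,e}$ to $(V,\beta^V_e)$. Since $\beta^V_e$ lies over an equivalence, it is cartesian exactly when it is invertible. As $(V,f)=\varepsilon_{V,A}\circ f$, the transformation is natural on all 1-cells exactly when $G$ is strong and preserves cartesian arrows.

Finally, a lax morphism of actions over $H:X\to X'$ is a 2-functor
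$$J(E)\to J(X)\times_{J(X')}J(E')$$
over $J(X)$. By naturality in (S), the target is classified by $F'\circ J(H)^{op}$. The same argument identifies preservation of cartesian arrows with naturality on $X$. ∎

**Corollary 3.4.** *Tangent fibrations pull back along every lax morphism $(H,\alpha):X\to X'$. The structure on $H^*E'=X\times_{X'}E'$ is*
$$T^V(A,e)=\big(T^VA,\ (\alpha^V_A)^*T^Ve\big).\tag{3}$$
*The cartesian lifts of the $\alpha^V_A$ make $H^*E'\to E'$ a lax morphism.*

*If $X$ and $X'$ are small, the ∞-categories of small tangent fibrations and strong morphisms over them are presentable, and $H^*$ has a left adjoint.*

In the ordinary case, the last assertion concerns the $(2,1)$-categories with invertible 2-cells.

*Proof.* Since $J(H)$ lies over $\mathbb B$, it preserves tangent squares. So restriction along it preserves $(\star)$. It sends $\varepsilon_{V,A}$ to $(V,\alpha_A^V)$, so (2) gives (3). The projection corresponds to the identity transformation of $F'\circ J(H)^{op}$.

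Presheaves on $J(X)$ form a presentable ∞-category with pointwise limits and colimits. For a limit or filtered colimit of presheaves, the spaces (1) are the corresponding limits or filtered colimits. Both operations commute with pullbacks of spaces, so both preserve $(\star)$. They also preserve having ordinary categories as values.

A full subcategory of a presentable ∞-category that is closed under limits and filtered colimits is presentable [RS]. The functor $H^*$ preserves both, so it has a left adjoint by [Lu, Corollary 5.5.2.9]. ∎

**From now on, categories are ordinary and tangent fibrations are strict.**

Let $X_0$ be $X$ with the trivial action. Then $J(X_0)=X\times\mathbb B$, and tangent fibrations over $X_0$ are indexed tangent categories. The maps $z$ and $p$ make the identity functor into lax morphisms
$$X_0\xrightarrow{\ z\ }X\xrightarrow{\ p\ }X_0.$$
Formula (3) for these two morphisms gives the constructions of [CC] and [L1]:
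$$\mathcal I=z^*,\qquad\mathcal F=p^*.\tag{4}$$

## 4. Proof of Theorem B

A *clan* [Joy] is a category with a terminal object and a class of *display maps*. This class contains the isomorphisms and the maps to the terminal object, and is closed under composition. Pullbacks of display maps exist and are display maps. A functor between clans is *exact* if it preserves the terminal object, display maps, and their pullbacks.

All the $T^V1$ are terminal, so we may arrange that $T^V1=1$ and $\Delta1=1$. Put $E=\mathrm{Gl}(\Delta)$. Its objects are pairs $e=(A,\ q:y\to\Delta A)$ with $q$ a display map. Its arrows are pairs $(A\to A',\ y\to y')$ forming a commutative square.

Each fibre is a clan, with display maps inherited from $Y$, and reindexing is exact. We identify $Y$ with the fibre over $1$, which is a full subcategory of $E$. We use the following notation:

- $\Sigma e=y$ is the reflection of $E$ onto $Y$, with unit $\eta_e:e\to\Sigma e$;
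- $tA=(A,\mathrm{id}_{\Delta A})$ is the terminal object of the fibre over $A$, so $t$ is right adjoint to $\Pi$.

A tangent structure $S$ on $Y$ is *exact* if every $S^V$ is exact. A tangent fibration structure $R$ on $E$ is *exact* if every $R^V:E_A\to E_{T^VA}$ is exact.

A morphism of tangent structures is a lax structure on the identity functor, required to be vertical in the case of $E$. A morphism $(S,\alpha)\to(S',\alpha')$ is a morphism $\theta:S\to S'$ with $\alpha'=\theta_\Delta\circ\alpha$.

### Step 1: construction

Let $S$ be exact. Acting pointwise, it makes the codomain fibration of display maps over $Y$ a tangent fibration. Indeed, tangent squares go to pointwise pullbacks, and each $S^V$ preserves the cartesian arrows, which are pullback squares.

Pull this back along $(\Delta,\alpha)$ by Corollary 3.4. We obtain a structure $T_\alpha$ on $E$ with
$$\Sigma T_\alpha^Ve=\Delta T^VA\times_{S^V\Delta A}S^Vy.$$
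It is exact, being $S^V$ followed by reindexing. The projections $\pi^V_e:\Sigma T^V_\alpha e\to S^V\Sigma e$ make $\Sigma$ a lax morphism, and $\pi_e^V=\Sigma T_\alpha^V\eta_e$. We will repeatedly use:

> **(P)** An arrow into $T_\alpha^Ve$ is determined by its image in $X$ and by the composite of its image under $\Sigma$ with $\pi_e^V$.

### Step 2: a comparison map

Let $R$ be any tangent fibration structure on $E$. It restricts to a tangent structure $S$ on $Y$. Set
$$\sigma_e^V=\Sigma R^V\eta_e:\Sigma R^Ve\to S^V\Sigma e.$$
This is natural in $e$ and $V$, and unital. Naturality of $\eta$ gives $\sigma_e^V\circ\eta_{R^Ve}=R^V\eta_e$. Applying $\Sigma R^U$ gives
$$S^U\sigma_e^V\circ\sigma^U_{R^Ve}=\Sigma R^UR^V\eta_e.$$
So $(\Sigma,\sigma)$ is a lax morphism.

Now assume only that $S$ is exact and that the canonical vertical maps
$$\tau^V_A:R^VtA\to tT^VA$$
are invertible. Their inverses make $t$ a strong morphism. The coherence equations hold because an arrow into a fibrewise terminal object is determined by its image in $X$. Hence $\Delta=\Sigma t$ acquires the anchor
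$$\alpha^V_A=\sigma^V_{tA}\circ\Sigma(\tau_A^V)^{-1}.$$

Let $q':\Sigma R^Ve\to\Delta T^VA$ be the structure map of $R^Ve$. Naturality of $\sigma$ at $e\to tA$ gives $S^Vq\circ\sigma_e^V=\alpha_A^V\circ q'$. So there is a unique vertical arrow
$$\kappa_e^V:R^Ve\to T_\alpha^Ve\qquad\text{with}\qquad\pi_e^V\circ\Sigma\kappa_e^V=\sigma_e^V.$$
By (P), the equations making $\kappa$ a morphism of actions reduce to those making $\sigma$ and $\pi$ lax structures. On the fibre over $1$, $\kappa$ is the identity.

### Step 3: the comparison is invertible if $R$ is exact

For $b\in Y$, both $R^V$ and $T_\alpha^V$ send the cartesian arrow $A^*b\to b$ to a cartesian arrow. Since $\kappa_b^V$ is invertible, so is $\kappa^V_{A^*b}$.

For general $e=(A,q)$, consider
$$\begin{array}{ccc}
y&\xrightarrow{\ (q,1)\ }&\Delta A\times y\\[2pt]
{\scriptstyle q}\big\downarrow&&\big\downarrow{\scriptstyle1\times q}\\[2pt]
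\Delta A&\xrightarrow{\ (1,1)\ }&\Delta A\times\Delta A .
\end{array}$$
This is a pullback of a display map in the fibre over $A$. Its other three vertices are $A^*y$, $A^*1$ and $A^*\Delta A$. Both functors preserve the pullback, so $\kappa_e^V$ is invertible. Thus $(S,\alpha)\mapsto T_\alpha$ is essentially surjective.

### Step 4: morphisms

Let $\Theta:T_\alpha\to T_{\alpha'}$ restrict to $\theta:S\to S'$ over $1$. Naturality at $\eta_e$ says
$$\pi'_e\circ\Sigma\Theta_e=\theta_{\Sigma e}\circ\pi_e.\tag{5}$$
By (P), $\theta$ determines $\Theta$. Taking $e=tA$ gives $\alpha'=\theta_\Delta\circ\alpha$. Conversely, if $\theta$ satisfies this equation, then (5) defines a vertical $\Theta$, which is a morphism of actions by (P). This proves part (1).

### Step 5: the fibres

By (4), $\mathcal IT_\alpha$ is obtained by pullback along the lax morphism $X_0\to Y$ with structure maps
$$\alpha^V\circ\Delta z=z_\Delta.$$
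It is therefore independent of $\alpha$. Call it $\mathcal V_S$. Likewise, $\mathcal F\mathcal V_S$ corresponds to the zero anchor $z_\Delta\circ\Delta p$.

Let $R$ be exact and let $\gamma:\mathcal IR\cong\mathcal V_S$ be an isomorphism of structures. By part (1), there are a unique anchor $\alpha$ for $S$ and a unique isomorphism $\kappa:R\cong T_\alpha$ agreeing with $\gamma$ over $1$.

A vertical natural transformation into $\mathcal V_S$ is determined by its restriction over $1$, by naturality at $\eta$ and (P). Hence $\mathcal I\kappa=\gamma$. This proves part (2).

### Step 6: the embedding

Garner [G, §§4–5] proves the following. The functors $\mathcal W\to\mathrm{Set}$ preserving tangent limits form a complete cartesian closed category $\mathcal E$. Tangent categories and strong morphisms are equivalent to $\mathcal E$-categories with powers by representables and $\mathcal E$-functors preserving these powers. The hom-object $\underline C(d,e)$ is $V\mapsto C(d,T^Ve)$.

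Let $\Pi:E\to X$ now be any small tangent fibration. Take the enriched presheaf category $Y=[E^{op},\mathcal E]$, with all arrows as display maps. Its tangent structure is exact, since powers preserve limits. Put
$$\Delta A=\underline X(\Pi-,A).$$
Then $\Delta$ preserves the terminal object. Both $\Delta$ and the Yoneda embedding preserve powers, so they are strong morphisms.

The $\mathcal E$-natural maps $\underline E(-,e)\to\Delta\Pi e$ define a strong morphism $E\to\mathrm{Gl}(\Delta)$ over $X$. It is fully faithful by the Yoneda lemma.

It remains to see that a cartesian arrow $\varphi$ goes to a pullback square. Limits in $Y$ are pointwise. Evaluated at $c\in E$ and $V\in\mathcal W$, the square is the one expressing the cartesian property of $T^V\varphi$ against $c$, so it is a pullback. This proves part (3). ∎

## 5. Proof of Theorem C

Take $X=Y$ to be smooth manifolds, with submersions as display maps, $\Delta=\mathrm{id}$ and $S=T$. Each $T^V$ is exact, since a submersion is locally a product projection.

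**There are exactly two anchors.** An anchor sends the unit vector at $0\in\mathbb R$ to some multiple $\lambda$ of itself. Every tangent vector is the velocity of a curve, so by naturality $\alpha^W$ is multiplication by $\lambda$.

In coordinates, the vertical lift is $(x,v)\mapsto(x,0,0,v)$. The map $\alpha^{W\otimes W}=T\alpha^W\circ\alpha^W_T$ sends $(x,0,0,v)$ to $(x,0,0,\lambda^2v)$. Compatibility with the lift therefore gives $\lambda^2=\lambda$. Both values occur, as the identity anchor and the zero anchor.

Now let $R$ be any tangent fibration structure with an isomorphism $\gamma:\mathcal IR\cong\mathcal V_T$. Use $\gamma$ to identify $R$ with $T$ over $1$. We must compare $R$ with some $T_\alpha$ without assuming exactness.

**Lemma 5.1.** *Let $\alpha$ be either anchor. Let $k:R^We\to T_\alpha^We$ be a vertical arrow commuting with projection, zero and addition. If $z^*k$ is invertible, then so is $k$.*

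*Proof.* Write $e=(A,\ q:y\to A)$, $M=\Sigma R^We$ and $N=\Sigma T^W_\alpha e$. Then $N\to y$ is a vector bundle. It is $Ty$ if $\lambda=1$, and $q^*TA\oplus\ker Tq$ if $\lambda=0$. Its zero vectors lie over the zero section of $TA$.

The functor sending $e$ to the underlying set of $\Sigma e$ is represented by $t1$, so it preserves pullbacks. Hence the fibres of $M\to y$ are commutative monoids, and $k:M\to N$ is additive on them. Multiplication by a positive integer $n$ is smooth on $M$, since it is induced by the endomorphism $x\mapsto nx$ of $W$.

Both $M$ and $N$ are submersions over $TA$, and $k$ is a diffeomorphism on their fibres over each zero vector. So $k$ is a local diffeomorphism at every point over the zero section of $TA$. Let $O\subset M$ be the open set where $k$ is a local diffeomorphism. Then $k(O)$ is an open neighbourhood of the zero section of $N$.

Every $w\in N$ has $w/n\in k(O)$ for some $n$. By additivity, $k$ is surjective.

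Suppose $k(m)=k(m')$. Choose $m''$ with $k(m'')=-k(m)$. Since $k$ is bijective over the zero section of $TA$, we have $m+m''=0=m'+m''$. Hence $m=m+m''+m'=m'$, and $k$ is bijective.

Finally, $k^{-1}$ is smooth on $k(O)$. The formula $k^{-1}(w)=n\,k^{-1}(w/n)$ shows that it is smooth on each open set $n\,k(O)$, and these sets cover $N$. ∎

Apply the lemma to $\tau_A^W:R^WtA\to tTA$. Its restriction along $z$ is invertible, because $\gamma$ shows that $z^*R^WtA$ is terminal in its fibre. So $\tau^W$ is invertible.

The class of $V$ for which $\tau^V$ is invertible is closed under tensor products. It contains every $W_n$, because the source and target of $\tau$ both send tangent squares to pullbacks. So all $\tau^V$ are invertible.

Step 2 now gives an anchor $\alpha$ and a morphism $\kappa:R\to T_\alpha$. As in Step 5, $\mathcal I\kappa=\gamma$. By Lemma 5.1, $\kappa^W$ is invertible. The same closure argument shows that every $\kappa^V$ is invertible.

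Thus $R$ is one of the two structures. They are inequivalent, because invertibility of the anchor is intrinsic: it says that the reflection onto the fibre over $1$ inverts $R^W\eta_{tA}$ for every $A$. ∎

## 6. Proof of Theorem D

If $p$ is invertible, then $z$ and $p$ are inverse isomorphisms between $X_0$ and $X$. So (1) implies (2) by (4). Since $\mathcal I\mathcal F\cong\mathrm{id}$, (2) implies (3). It remains to show that (3) implies (1).

**A test fibration.** Let $E$ have objects $(A,*)$ and $(A,C)$, for $A,C\in X$, and hom-sets
$$\begin{aligned}
E((B,*),(A,*))&=X(B,A),\\
E((B,*),(A,C))&=X(B,A)\times X(B,C),\\
E((B,D),(A,C))&=X(B,A)\times X(D,C),\\
E((B,D),(A,*))&=\varnothing.
\end{aligned}$$
Composition is that of the collage of the diagonal $X\to X\times X$. The first projection $E\to X$ is a split fibration, with cartesian lifts $f$ and $(f,\mathrm{id}_C)$.

Let $T^V$ act componentwise, fixing $*$. It preserves these lifts. The displayed hom-sets show that it sends tangent squares to pullbacks. So $E$ is a tangent fibration.

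Identify the underlying fibration of $\mathcal F\mathcal IE$ with $E$, and write $T^{\mathrm{red}}$ for its tangent functor. On objects it agrees with $T$. On vertical arrows it is $p^*z^*T$. Consider the vertical arrow
$$\delta=(\mathrm{id},\mathrm{id}):(A,*)\to(A,A).$$
Reindexing precomposes the second component of such an arrow, so
$$T\delta=(\mathrm{id},\mathrm{id}_{TA}),\qquad T^{\mathrm{red}}\delta=(\mathrm{id},z_Ap_A).\tag{6}$$

**Consequences of an adjunction.** Suppose (3) holds. Identify isomorphic morphisms, so that the argument covers biadjunctions too. Since $\mathcal I\mathcal F$ is naturally isomorphic to the identity, the unit or counit involving $\mathcal I\mathcal F$ is invertible [Jo, Lemma A1.1.1].

By a triangle identity, the other one gives a morphism $K$ between $E$ and $\mathcal F\mathcal IE$, in one direction or the other, with $\mathcal IK$ invertible. Composing with $\mathcal F$ of an automorphism of $\mathcal IE$, we may assume that $\mathcal IK$ is the canonical identification. We may then take the underlying functor of $K$ to be the identity.

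Whether $K$ is lax or colax, its distributive law is a vertical natural transformation $\beta$ between $T$ and $T^{\mathrm{red}}$, in one direction or the other, with $z^*\beta$ invertible.

Its component at $(A,*)$ is the identity. Its component at $(A,A)$ is $(\mathrm{id},b)$ for some $b:TA\to TA$. Reindexing leaves $b$ unchanged, so $b$ is invertible.

By (6), naturality at $\delta$ gives either $b=z_Ap_A$ or $b\,z_Ap_A=\mathrm{id}$. In both cases $z_Ap_A$ is invertible. Since $p_Az_A=\mathrm{id}$, it follows that $p_A$ is invertible. ∎

**Remark.** The unit proposed in the proof of [L1, Theorem 3.25] is induced by $z\circ p$ on the total category. On the fibres it restricts to the zero map of the tangent bundle, whereas the triangle identity requires an isomorphism. The main equivalence [L1, Theorem 5.5] is unaffected.
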